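\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Bifurcation of double Aharonov--Bohm eigenvalues]{An elementary proof of the bifurcation of double Aharonov--Bohm eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a double Dirichlet eigenvalue of an Aharonov--Bohm operator with half-integer circulation in a planar domain. Abatangelo and Felli proved that it splits when the pole is displaced along the directions of certain cones. We give a short, self-contained proof of their theorem, in which approximate eigenfunctions are obtained by truncating a binomial series. The proof yields explicit coefficients and a remainder which is uniform in the direction. It follows that splitting occurs along all but finitely many directions and, for centrally symmetric domains, in a whole punctured neighborhood of the centre.
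\end{abstract}

\maketitle

\section{Introduction}

We identify $\R^2$ with $\C$. A thin solenoid crossing the plane at $a=(a_1,a_2)$ and carrying half a quantum of flux is described by the vector potential
\[
A_a(x)=\frac{\big(-(x_2-a_2),\,x_1-a_1\big)}{2|x-a|^2}.
\]
Its curl vanishes away from the pole $a$, yet it influences a charged quantum particle \cite{AB}. The value $1/2$ of the circulation is special because the magnetic Laplacian then becomes a real operator on a double covering \cite{HHOO}.

Throughout the paper, $\Omega\subset\R^2$ is bounded, open and connected, and $0\in\Omega$. No regularity of $\partial\Omega$ is assumed. For $a\in\Omega$, the problem
\begin{equation}\label{eq:Ea}\tag{$E_a$}
\begin{cases}
(i\nabla+A_a)^2u=\lambda u,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
is understood weakly in $H^{1,a}_0(\Omega,\C)$, the completion of $C_c^\infty(\Omega\setminus\{a\},\C)$ for the norm $(\|(i\nabla+A_a)u\|_{L^2}^2+\|u\|_{L^2}^2)^{1/2}$. Its eigenvalues, counted with multiplicity, are denoted by $\lambda_1^a\le\lambda_2^a\le\dots$, and we agree that $\lambda^a_0=0$.

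Let us first review what is known about their behavior as $a=|a|e^{i\alpha}\to0$. Each $\lambda_j^a$ depends continuously on $a$ \cite{BNNT,Lena}, and each eigenfunction of $(E_0)$ vanishes at the origin with an order $k/2$, where $k$ is odd \cite{FFT}. For a \emph{simple} eigenvalue, the leading term of the variation is a harmonic homogeneous polynomial in $a$ of degree $k$ \cite{AF15,AF16}, whose coefficient was computed in \cite{AFL}. Multiple eigenvalues were studied in \cite{AN} under additional conditions, and in \cite{A} for the first eigenvalue of the disk.

The general result on \emph{double} eigenvalues is due to Abatangelo and Felli \cite[Theorem 1.3]{AF25}. They show that the two branches separate at order $|a|^k$ for all $\alpha\in I+\frac\pi k\Z$, where $I$ is some interval and $k/2$ is the lowest vanishing order in the eigenspace. They conjecture that almost every direction has the splitting property, and they ask whether the splitting is uniform in $\alpha$. Their argument uses the blow-up analysis on cracked domains of \cite{FNOS}, a qualitative study of a function of $\alpha$ defined by a minimization problem, a decomposition of the eigenspace, and analytic perturbation theory.

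\bigskip

Our purpose is to prove their theorem without any of these tools. We obtain it in the following stronger form.

\begin{theorem}\label{t:main}
Assume that $\lambda_{N-1}^0<\lambda_N^0=\lambda_{N+1}^0<\lambda_{N+2}^0$. Let $k/2$, with $k$ odd, be the lowest vanishing order at $0$ of the eigenfunctions associated with $\lambda_N^0$. There exist continuous functions $\mu_1\le\mu_2$ such that, as $a=|a|e^{i\alpha}\to0$ and uniformly in $\alpha$,
\begin{equation}\label{eq:main}
\lambda_N^a=\lambda_N^0+\mu_1(\alpha)|a|^k+O(|a|^{k+1}),\qquad
\lambda_{N+1}^a=\lambda_N^0+\mu_2(\alpha)|a|^k+O(|a|^{k+1}).
\end{equation}
There is an open interval $I$ of length $\pi/k$ such that, for every $\alpha\in I+\frac\pi k\Z$, we have $\mu_1(\alpha)<\mu_2(\alpha)$, and hence $\lambda_N^a<\lambda_{N+1}^a$ for $|a|>0$ small. More precisely:
\begin{enumerate}[\rm (a)]
\item If all the eigenfunctions vanish with order exactly $k/2$, then $\mu_1(\alpha)<0<\mu_2(\alpha)$ for every $\alpha$, and $\lambda_N^a<\lambda_N^0<\lambda_{N+1}^a$ for all $a\ne0$ in a neighborhood of $0$.
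\item Otherwise, there exist $M\neq0$, $\alpha_0\in\R$ and $\delta>0$ such that
\[
\mu_1=\min\{\mathcal C,0\},\quad \mu_2=\max\{\mathcal C,0\},\qquad\text{where }\mathcal C(\alpha)=M\sin\big(k(\alpha-\alpha_0)\big),
\]
and $\lambda_N^a<\lambda_{N+1}^a$ whenever $0<|a|<\delta\,|\mathcal C(\alpha)|$.
\end{enumerate}
\end{theorem}

The statement in \cite{AF25} lists three alternatives. The first is \eqref{eq:main} with $\mu_1<\mu_2$ and remainders $o(|a|^k)$; by Theorem \ref{t:main} it always holds on the whole of $I+\frac\pi k\Z$. The other two are its special cases $\mu_1<0=\mu_2$ and $\mu_1=0<\mu_2$. They occur in case (b), on alternate intervals.

Theorem \ref{t:main} also confirms the conjecture mentioned above, since at most $2k$ directions are left out, and it gives uniform splitting in every closed cone avoiding them. We make no claim about splitting along these exceptional directions.

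Symmetries of the domain give further information.

\begin{corollary}\label{c:sym}
Let $N$ and $k$ be as in Theorem \ref{t:main}.
\begin{enumerate}[\rm (i)]
\item Let $\Omega$ be invariant under the rotation by $2\pi/\ell$ about $0$, where the positive integer $\ell$ does not divide $k$. Then case {\rm(a)} occurs, and $\mu_2=-\mu_1$ is a positive constant.
\item If $\Omega$ is symmetric about the $x_1$-axis, one can take $I=(-\frac\pi{2k},\frac\pi{2k})$.
\end{enumerate}
\end{corollary}

Since $k$ is odd, (i) applies whenever $\Omega=-\Omega$. This covers the disk and the domains with the symmetries of a rectangle, which are treated in \cite{AF25}.

The idea of the proof is as follows. The natural coordinates for the poles $0$ and $a$ are $\zeta=\sqrt x$ and $w=\sqrt{x-a}$. An eigenfunction for the pole $0$ behaves like $\Re(c\,\zeta^k)=\Re\big(c\,(w^2+a)^{k/2}\big)$. Discarding the negative powers of $w$ in the binomial series turns it into an approximate eigenfunction for the pole $a$. By Green's formula, the resulting shift of energy is a positive multiple of $\Re(c^2a^k)$. The theorem then reduces to the trace and the determinant of a $2\times2$ matrix.

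Several ingredients come from earlier work. The double covering is used in \cite{HHOO,BNNT}, and moving the pole by a diffeomorphism is a device of \cite{BNNT,Lena}. The approximate eigenfunctions are built in the manner of matched asymptotic expansions \cite{Ilin}. The reduction to a finite-dimensional form is a variant of a lemma of Colin de Verdi\`ere \cite{CdV} (see also \cite{Courtois}), on which \cite{AF25} relies as well. For $k=1$, the expression $\Re(c^2a)$ appears in the work of Taubes and Wu \cite{TW} on the sphere. We prove everything we need, except for textbook facts: the spectral theorem and min-max principle, Poincar\'e's inequality, interior analyticity for elliptic equations, and the vanishing capacity of a point.

\bigskip

Section \ref{sec:prel} transfers the problem to the double covering. In Section \ref{sec:pert} we expand the branches issuing from an eigenvalue of any multiplicity. Theorem \ref{t:main} is deduced in Section \ref{sec:ram}, and Corollary \ref{c:sym} in Section \ref{sec:sym}.

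\section{Preliminaries}\label{sec:prel}

\subsection{An equivalent problem on the double covering}
For $a\in\Omega$, let
\[
\Omega_a=\{w\in\C: a+w^2\in\Omega\},\qquad
\mathcal H_a=\{v\in H^1_0(\Omega_a,\R): v(-w)=-v(w)\},
\]
and set $\|v\|_a^2=2\int_{\Omega_a}|w|^2|v|^2$, with scalar product $(\cdot,\cdot)_a$. The formula
\begin{equation}\label{eq:gauge}
u(a+w^2)=\frac{w}{|w|}\,v(w)
\end{equation}
is a bijection between the functions $u\in C_c^\infty(\Omega\setminus\{a\},\C)$ and the odd functions $v\in C_c^\infty(\Omega_a\setminus\{0\},\C)$. Locally, $A_a$ is the gradient of $\frac12\arg(x-a)=\arg w$. Since $w\mapsto a+w^2$ is conformal and two-to-one, with Jacobian $4|w|^2$, we get
\[
\int_\Omega|(i\nabla+A_a)u|^2=\frac12\int_{\Omega_a}|\nabla v|^2,\qquad \int_\Omega|u|^2=\|v\|_a^2 .
\]
As a point has zero capacity, \eqref{eq:gauge} extends to an isomorphism between $H^{1,a}_0(\Omega,\C)$ and $\mathcal H_a+i\mathcal H_a$. Hence the numbers $\lambda_j^a$ are the eigenvalues, with the same multiplicities, of the real problem
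\begin{equation}\label{eq:Pa}\tag{$P_a$}
-\Delta v=4\lambda|w|^2v\quad\text{in }\Omega_a,\qquad v\in\mathcal H_a,
\end{equation}
whose Rayleigh quotient is $\frac12\int_{\Omega_a}|\nabla v|^2/\|v\|_a^2$.

To compare two coverings we use the map
\[
\zeta_a(w)=w\,(1+a/w^2)^{1/2},\qquad |w|^2>|a|,
\]
with the principal branch of the root. It is odd and holomorphic, and
\begin{equation}\label{eq:zeta}
\zeta_a^2=w^2+a,\qquad \zeta_a\zeta_a'=w.
\end{equation}
In particular $\zeta_a$ is injective, and $w\in\Omega_a$ if and only if $\zeta_a(w)\in\Omega_0$.

Let $D_r=\{|w|<r\}$. We fix $R>0$ with $\overline{D_{3R}}\subset\Omega_0$, and a radial function $\eta\in C_c^\infty(D_2)$ equal to $1$ in a neighborhood of $\overline{D_1}$. We write $\eta_r(w)=\eta(w/r)$. From now on $|a|$ is small, and the constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $a$.

\begin{lemma}\label{l:cont}
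For every $j$, $\lambda_j^a\to\lambda_j^0$ as $a\to0$.
\end{lemma}

\begin{proof}
Let $\Phi_a(w)=w+(1-\eta_R(w))(\zeta_a(w)-w)$, with $\Phi_a(w)=w$ on $D_R$. This map is odd, and on the whole plane $|D\Phi_a-\mathrm{Id}|\le C|a|$ and $|\Phi_a(w)-w|\le C|a||w|$. So it is a diffeomorphism of $\C$. It equals $\zeta_a$ outside $D_{2R}$, while for $w\in D_{2R}$ both $w\in\Omega_a$ and $\Phi_a(w)\in\Omega_0$ hold. Thus $\Phi_a(\Omega_a)=\Omega_0$. The map $v\mapsto v\circ\Phi_a$ is then an isomorphism from $\mathcal H_0$ onto $\mathcal H_a$ which multiplies Rayleigh quotients by $1+O(|a|)$. The min-max principle gives the claim.
\end{proof}

\subsection{The leading coefficient of an eigenfunction}
Let $\lambda=\lambda_N^0=\dots=\lambda^0_{N+m-1}$ be an eigenvalue of multiplicity $m\geq1$. Let $E\subset\mathcal H_0$ be its eigenspace, endowed with the norm $\|\cdot\|_0$.

The set $\Omega_0$ is connected, because a path in $\Omega$ from $w^2$ to $0$ lifts to a path from $w$ to $0$. The functions in $E$ are odd and real analytic in $\Omega_0$. So the Taylor series at $0$ of any $v\in E\setminus\{0\}$ is nonzero and has only terms of odd degree. Let $k=2n+1$ be the lowest degree occurring in any of these series. By \eqref{eq:gauge}, this is the number $k$ of Theorem \ref{t:main}.

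For $v\in E$, the equation gives $\Delta v=O(|w|^{k+2})$, so the Taylor term of degree $k$ is harmonic. There is no term of degree $k+1$, and $E$ has finite dimension. Therefore
\begin{equation}\label{eq:taylor}
v(w)=\Re\big(c(v)w^k\big)+\rho_v(w),\qquad |D^j\rho_v(w)|\le C\|v\|_0|w|^{k+2-j}\quad\text{in }D_R,\quad j=0,1,2,
\end{equation}
where $c:E\to\C$ is real-linear and not identically zero.

\section{Perturbation theory around the origin}\label{sec:pert}

The branches issuing from $\lambda$ are governed by the following quadratic form on $E$:
\begin{equation}\label{eq:Q}
Q_\alpha(v)=\kappa_k\Re\big(c(v)^2e^{ik\alpha}\big),\qquad \kappa_k=\frac{\pi}{2k}\binom{k/2}{n}^{2}>0.
\end{equation}

\begin{theorem}\label{t:exp}
Let $\mu_1(\alpha)\le\dots\le\mu_m(\alpha)$ be the eigenvalues of $Q_\alpha$ with respect to $\|\cdot\|_0$. Then, as $a=|a|e^{i\alpha}\to0$ and uniformly in $\alpha$,
\[
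\lambda_{N+j-1}^a=\lambda+\mu_j(\alpha)|a|^k+O(|a|^{k+1}),\qquad j=1,\dots,m.
\]
\end{theorem}

\begin{remark}
One has $\kappa_k=\frac{k\pi}{2^{2k-1}}\binom{k-1}{n}^2$. So, for $m=1$, Theorem \ref{t:exp} agrees with the expansion of simple eigenvalues obtained in \cite{AF15,AF16} and \cite[Section 2]{AFL}. We do not use those results.
\end{remark}

\subsection{Approximate eigenfunctions}
For $\phi,\psi\in\mathcal H_a$ we set
\[
q_a(\phi,\psi)=\frac12\int_{\Omega_a}\nabla\phi\cdot\nabla\psi-\lambda(\phi,\psi)_a .
\]

\begin{lemma}\label{l:quasi}
For $a\neq0$ small there is a linear map $T_a:E\to\mathcal H_a$ such that, uniformly for $v\in E$ with $\|v\|_0=1$, the function $U=T_av$ satisfies
\begin{enumerate}[\rm (i)]
\item $\|U\|_a^2=1+O(|a|)$;
\item $|q_a(U,\phi)|\le C|a|^{(k+1)/2}\|\nabla\phi\|_{L^2(\Omega_a)}$ for all $\phi\in\mathcal H_a$;
\item $q_a(U,U)=|a|^kQ_\alpha(v)+O(|a|^{k+1})$.
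\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps=2|a|^{1/2}$, $G=\Omega_a\setminus\overline{D_\eps}$, $L=-\Delta-4\lambda|w|^2$, and $c=c(v)$.

\smallskip\noindent\textbf{Construction of $U$.}
By \eqref{eq:zeta}, the function $V=v\circ\zeta_a$ solves $LV=0$ in $\Omega_a\setminus\overline{D_{\eps/2}}$. In this set, \eqref{eq:taylor} and the binomial series for $\zeta_a^k=w^k(1+a/w^2)^{k/2}$ give $V=p+s+\rho$, where $b_l=\binom{k/2}{l}$ and
\[
p=\Re\Big(c\sum_{l=0}^{n}b_l\,a^lw^{k-2l}\Big),\qquad
s=\Re\Big(c\sum_{l=n+1}^{\infty}b_l\,a^lw^{k-2l}\Big),\qquad
\rho=\rho_v\circ\zeta_a .
\]
All three functions are odd. The first is a harmonic polynomial. The second is harmonic, and its series starts with a multiple of $a^{(k+1)/2}w^{-1}$. For $|w|\ge\eps$ we have $|a/w^2|\le\frac14$, $|\zeta_a|\le2|w|$ and $|\zeta_a'|\le2$. Hence
\begin{equation}\label{eq:bounds}
\begin{aligned}
|p|+\eps|\nabla p|&\le C\eps^k&&\text{for }|w|\le\eps,\\
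|s|+|w||\nabla s|&\le C\eps^{k+1}/|w|&&\text{for }|w|\ge\eps,\\
|\rho|+\eps|\nabla\rho|+\eps^2|\Delta\rho|&\le C\eps^{k+2}&&\text{for }\eps\le|w|\le2\eps.
\end{aligned}
\end{equation}
We define
\[
g=\eta_R\,s+\eta_\eps\,\rho,\qquad
U=T_av=\begin{cases}p,&\text{in }\overline{D_\eps},\\ V-g,&\text{in }G.\end{cases}
\]
Near $\partial D_\eps$ we have $g=s+\rho$, that is, $V-g=p$. So $U$ is smooth and odd, and it depends linearly on $v$. Outside $D_{2R}$ it coincides with the function $v\circ\Phi_a\in\mathcal H_a$ from the proof of Lemma \ref{l:cont}. Hence $U\in\mathcal H_a$.

The function $f=LU$ equals $-4\lambda|w|^2p$ in $D_\eps$ and $-Lg$ in $G$. Since $\Delta s=0$, the bounds \eqref{eq:bounds} give $L(\eta_Rs)=O(\eps^{k+1})$ and $L(\eta_\eps\rho)=O(\eps^k)$ in $G$. Denoting characteristic functions by $\chi$, we obtain
\begin{equation}\label{eq:fg}
|f|\le C\eps^{k+1}\chi_{D_{2R}}+C\eps^k\chi_{D_{2\eps}}\quad\text{in }\Omega_a,\qquad
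|g|\le C\eps^{k+1}/|w|\quad\text{in }G.
\end{equation}

\smallskip\noindent\textbf{Proof of (i).}
The set $\zeta_a(G)$ consists of the points $\zeta\in\Omega_0$ with $|\zeta^2-a|>\eps^2$, so it contains $\Omega_0\setminus D_{2\eps}$. By \eqref{eq:zeta} and a change of variables,
\[
2\int_G|w|^2V^2=2\int_{\zeta_a(G)}|\zeta|^2v^2=1+O(\eps^4).
\]
By \eqref{eq:bounds} and \eqref{eq:fg}, $|w||p|\le C\eps^{k+1}$ in $D_\eps$ and $|w||g|\le C\eps^{k+1}$ in $G$. Since $k+1\ge2$, (i) follows.

\smallskip\noindent\textbf{Proof of (ii).}
For every $\phi\in\mathcal H_a$ we have
\begin{equation}\label{eq:weak}
q_a(U,\phi)=\frac12\int_{\Omega_a}f\phi,
\end{equation}
by integration by parts for $\phi\in C_c^\infty(\Omega_a)$ and then by density. By \eqref{eq:fg}, $\|f\|_{L^2}\le C\eps^{k+1}$. The sets $\Omega_a$ lie in a fixed disk, so Poincar\'e's inequality gives (ii).

\smallskip\noindent\textbf{Proof of (iii).}
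Taking $\phi=U$ in \eqref{eq:weak}, we find
\[
2q_a(U,U)=\int_{D_\eps}fp-\int_Gfg-\int_GV\,Lg .
\]
By \eqref{eq:bounds} and \eqref{eq:fg}, the first integral is $O(\eps^{2k+2})$. So is the second, because $\int_{D_r}|w|^{-1}=2\pi r$. For the third we use Green's formula, recalling that $LV=0$ and that $g$ vanishes outside $D_{2R}$. With $\nu=w/|w|$, and since $V=p+g$ near $\partial D_\eps$,
\[
-\int_GV\,Lg=\int_G(V\Delta g-g\Delta V)=\int_{\partial D_\eps}(g\,\partial_\nu V-V\partial_\nu g)=\int_{\partial D_\eps}(g\,\partial_\nu p-p\,\partial_\nu g).
\]
Here $g=s+\rho$, and by \eqref{eq:bounds} the contribution of $\rho$ is $O(\eps^{2k+2})$.

It remains to compute the contribution of $s$. Different Fourier modes are orthogonal on the circle. So the term of index $l$ in $p$, of the form $\Re(Aw^j)$ with $j=k-2l$, pairs only with the term of index $k-l$ in $s$, of the form $\Re(Bw^{-j})$. This pair contributes
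\[
2j\int_0^{2\pi}\Re(Ae^{ijt})\Re(Be^{-ijt})\,dt=2\pi j\Re(AB),\qquad AB=c^2a^k\,b_lb_{k-l}.
\]
Therefore
\begin{equation}\label{eq:sum}
q_a(U,U)=\pi\Re(c^2a^k)\sum_{l=0}^n(k-2l)\,b_lb_{k-l}+O(|a|^{k+1}).
\end{equation}
The sum telescopes. Let $t_l=l(k+1-l)\,b_lb_{k+1-l}$. The recursion $(j+1)b_{j+1}=(\frac k2-j)b_j$, used with $j=l$ and with $j=k-l$, gives
\[
t_{l+1}=(k-l)\big(\tfrac k2-l\big)b_lb_{k-l},\qquad t_l=-l\big(\tfrac k2-l\big)b_lb_{k-l}.
\]
Thus $t_{l+1}-t_l=\frac k2(k-2l)b_lb_{k-l}$. Moreover $t_0=0$ and $t_{n+1}=\big((n+1)b_{n+1}\big)^2=b_n^2/4$. The sum in \eqref{eq:sum} is then $b_n^2/(2k)=\kappa_k/\pi$, which proves (iii).
\end{proof}

\subsection{Reduction to the limit eigenspace}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Let $\{e_j\}_{j\geq1}$ be a complete system of eigenfunctions of \eqref{eq:Pa}, orthonormal for $(\cdot,\cdot)_a$, with $e_j$ associated with $\lambda_j^a$. Let $J=\{N,\dots,N+m-1\}$. By Lemma \ref{l:cont}, applied to $\lambda^a_{N-1}$ and $\lambda^a_{N+m}$, there is $\gamma>0$ such that, for all small $a$,
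\begin{equation}\label{eq:gap}
|\lambda_j^a-\lambda|\ge\gamma\,(1+\lambda_j^a)\qquad\text{for every }j\notin J.
\end{equation}
Given $v\in E$ with $\|v\|_0=1$, write $U=T_av=\sum_j\beta_je_j$, so that
\[
\|U\|_a^2=\sum_j\beta_j^2,\qquad q_a(U,U)=\sum_j(\lambda_j^a-\lambda)\beta_j^2.
\]
We apply Lemma \ref{l:quasi}-(ii) with $\phi=\sum_{j\notin J}\operatorname{sign}(\lambda_j^a-\lambda)\beta_je_j$. In view of \eqref{eq:gap},
\[
S:=\sum_{j\notin J}|\lambda_j^a-\lambda|\beta_j^2=q_a(U,\phi)\le C|a|^{\frac{k+1}2}\Big(\sum_{j\notin J}\lambda_j^a\beta_j^2\Big)^{1/2}\le C|a|^{\frac{k+1}2}S^{1/2}.
\]
Hence $S=O(|a|^{k+1})$, and also $\sum_{j\notin J}\beta_j^2\le S/\gamma=O(|a|^{k+1})$. Parts (i) and (iii) of Lemma \ref{l:quasi} now yield
\[
\sum_{j\in J}\beta_j^2=1+O(|a|),\qquad
\frac{\sum_{j\in J}(\lambda_j^a-\lambda)\beta_j^2}{\sum_{j\in J}\beta_j^2}=|a|^kQ_\alpha(v)+O(|a|^{k+1}),
\]
uniformly in $v$. By the first relation, the linear map $v\mapsto(\beta_j)_{j\in J}$ is injective, hence an isomorphism from $E$ onto $\R^m$. By the second, under this isomorphism the Rayleigh quotients of the matrix $\operatorname{diag}(\lambda_j^a-\lambda)_{j\in J}$ and of the form $|a|^kQ_\alpha$ differ by $O(|a|^{k+1})$. By the min-max principle, so do their ordered eigenvalues.
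\end{proof}

\section{Ramification from a double eigenvalue}\label{sec:ram}

\begin{proof}[Proof of Theorem \ref{t:main}]
Expansion \eqref{eq:main} is Theorem \ref{t:exp} with $m=2$, so we only have to compute $\mu_1$ and $\mu_2$. Let $\{v_1,v_2\}$ be an orthonormal basis of $E$, and set
\[
c_j=c(v_j),\qquad \sigma=c_1^2+c_2^2,\qquad d=\Im(\overline{c_1}\,c_2),\qquad \mathcal C(\alpha)=\kappa_k\Re(\sigma e^{ik\alpha}).
\]
If $e^{ik\alpha/2}c_j=x_j+iy_j$, the matrix of $Q_\alpha$ has entries $\kappa_k(x_ix_j-y_iy_j)$. Its trace is $\mathcal C(\alpha)$, and its determinant is $-\kappa_k^2(x_1y_2-x_2y_1)^2=-\kappa_k^2d^2$. Consequently
\begin{equation}\label{eq:mu}
\mu_{1}=\tfrac12\Big(\mathcal C-\sqrt{\mathcal C^2+4\kappa_k^2d^2}\Big),\qquad
\mu_{2}=\tfrac12\Big(\mathcal C+\sqrt{\mathcal C^2+4\kappa_k^2d^2}\Big).
\end{equation}
Note that $d\ne0$ if and only if $c:E\to\C$ is injective, that is, if and only if all the eigenfunctions of $(E_0)$ associated with $\lambda$ vanish with order exactly $k/2$.

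\smallskip\noindent\textbf{Case (a): $d\neq0$.}
By \eqref{eq:mu}, $\mu_1<0<\mu_2$. These functions are continuous and periodic, so they stay away from $0$. Since \eqref{eq:main} is uniform in $\alpha$, we get $\lambda_N^a<\lambda_N^0<\lambda_{N+1}^a$ for all small $a\ne0$. Any open interval $I$ of length $\pi/k$ will do.

\smallskip\noindent\textbf{Case (b): $d=0$.}
Now $c_1$ and $c_2$ are real multiples of the same complex number, and they are not both zero. Hence $|\sigma|=|c_1|^2+|c_2|^2>0$, and $\mathcal C(\alpha)=M\sin(k(\alpha-\alpha_0))$ for some $M\ne0$ and $\alpha_0\in\R$. By \eqref{eq:mu}, $\mu_1=\min\{\mathcal C,0\}$ and $\mu_2=\max\{\mathcal C,0\}$. So $\mu_1<\mu_2$ on $I+\frac\pi k\Z$, with $I=(\alpha_0,\alpha_0+\frac\pi k)$. Finally, \eqref{eq:main} gives
\[
\lambda_{N+1}^a-\lambda_N^a\ge\big(|\mathcal C(\alpha)|-C|a|\big)|a|^k
\]
for all small $a$. The right-hand side is positive if $0<|a|<\delta|\mathcal C(\alpha)|$ and $\delta$ is small enough.
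\end{proof}

\section{Applications to symmetric domains}\label{sec:sym}

\begin{proof}[Proof of Corollary \ref{c:sym}]
We keep the notation of Section \ref{sec:ram}, where we saw that $\sigma$ and $d$ cannot both vanish. By \eqref{eq:main} and \eqref{eq:mu},
\begin{equation}\label{eq:trace}
\lambda_N^a+\lambda_{N+1}^a=2\lambda_N^0+\kappa_k\Re(\sigma a^k)+O(|a|^{k+1}).
\end{equation}

(i) The rotation $w\mapsto e^{i\pi/\ell}w$ maps $\Omega_a$ onto $\Omega_{a'}$, with $a'=e^{2\pi i/\ell}a$. Hence $\lambda_j^{a'}=\lambda_j^a$, and \eqref{eq:trace} forces $\sigma e^{2\pi ik/\ell}=\sigma$. As $\ell$ does not divide $k$, this means $\sigma=0$. Then $d\ne0$, and \eqref{eq:mu} gives $\mu_2=-\mu_1=\kappa_k|d|$.

(ii) The reflection $w\mapsto\overline w$ maps $\Omega_a$ onto $\Omega_{\overline a}$. Hence $\lambda_j^{\overline a}=\lambda_j^a$, and \eqref{eq:trace} forces $\sigma\in\R$. By \eqref{eq:mu},
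\[
\mu_2(\alpha)-\mu_1(\alpha)=\kappa_k\sqrt{\sigma^2\cos^2(k\alpha)+4d^2},
\]
which is positive for every $\alpha\in(-\frac\pi{2k},\frac\pi{2k})+\frac\pi k\Z$.
\end{proof}

\end{document}
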